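\documentclass[11pt]{article}
\usepackage[margin=21mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Shorter Even Covers and a Sharper Cubic Bound\\ for Linear Locally Decodable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An even cover in a hypergraph is a nonempty set of hyperedges in which all degrees are even. Feige's conjecture, proved in 2026, says that a $k$-uniform hypergraph with $Cn(n/l)^{k/2-1}$ hyperedges on $n$ vertices has a small even cover. The best published bound on its size is $O(l\log(en/l))$. For $k\le l\le cn$ we improve this to $O(\frac lk\log(n/l))$, with absolute constants, and we obtain a dependency over the integers. Random hypergraphs show that only the logarithm could still be improved.

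We also prove that a properly edge-colored $3$-uniform hypergraph with $Cn^{4/3}(\log n)^{1/3}$ hyperedges has an even cover using some color an odd number of times. It follows that a binary linear $3$-query locally decodable code with $m$ message bits has length $\Omega(m^3/\log m)$. The previous bound was $\Omega(m^3/\log^3m)$.
\end{abstract}

\section{Introduction}

A nonempty set of hyperedges is an \emph{even cover} if the indicator vectors $\one_E$ of its members sum to zero over $\F_2$. We study two extremal questions. How small an even cover must a dense hypergraph contain? And how dense can a properly edge-colored hypergraph be, if each of its even covers uses every color an even number of times? Hsieh, Kothari, Mohanty, Munh\'a Correia and Sudakov~\cite{HKMMS} approached both through edge-colored Kikuchi graphs. We improve on their two theorems and on the later results described below.

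\paragraph{Size vs Girth and Feige's Conjecture}
For graphs, the first question is the subject of the irregular Moore bound~\cite{AHL}. For hypergraphs it asks for the distance of a code with a sparse parity check matrix, and it was studied in this form by Naor and Verstra\"ete~\cite{NV}. Feige~\cite{Feige} conjectured that $C_kn(n/l)^{k/2-1}$ hyperedges of size $k$ force an even cover of size $O_k(l\log n)$. Guruswami, Kothari and Manohar~\cite{GKM} proved this with an extra polylogarithmic factor in the number of hyperedges. The factor was reduced to $\log n$ in~\cite{HKM}, and to $(\log n)^{1/(k+1)}$ for odd $k$ in~\cite{HKMMS}.

The conjecture is now a theorem. Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang~\cite{BKNPW} proved it by the polynomial method. Schmidhuber and Hastings~\cite{SH} gave a spectral proof with constants $A,C$ independent of $k$: more than $Cn(n/l)^{k/2-1}$ hyperedges force an even cover of size at most $Al\log(en/l)$.

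\paragraph{Linear Locally Decodable Codes}
A linear map $\F_2^m\to\F_2^n$ is a \emph{$(q,\delta)$-locally decodable code} (LDC) if each message bit can be recovered, with probability at least $2/3$, by reading $q$ bits of any word within distance $\delta n$ of the codeword. For $q=2$ the optimal length is exponential~\cite{GKST,KdW}. For $q=3$ the lower bound was roughly quadratic~\cite{KdW,Woodruff} until Alrabiah, Guruswami, Kothari and Manohar~\cite{AGKM} proved $n=\Omega_\delta(m^3/\log^6m)$. The bound $m=O(\delta^{-2}n^{1/3}\log n)$, that is $n=\Omega_\delta(m^3/\log^3m)$, is due to~\cite{HKMMS}. Janzer and Manohar~\cite{JM} obtained $m=O_{q,\delta}(n^{1-2/q}\log n)$ for every odd $q$, also for nonlinear codes (see also~\cite{BHKL}). We know of no better bound for $q=3$. The proofs of Feige's conjecture do not directly give one, because the hypergraph of a code may have many small even covers.

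\subsection{Our Results}

A \emph{signed cover} of a hypergraph is a nonzero integer vector $(\gamma_E)$ such that $\sum_E\gamma_E\one_E=0$ in $\Z^n$. Its \emph{size} is $\sum_E|\gamma_E|$. (Related integer covers are studied in~\cite{BGP}.) After division by the greatest common divisor of its entries, a signed cover is a nontrivial linear dependency over every field. In particular, its support contains an even cover.

\begin{thm}\label{thm:cover}
There is an absolute constant $A$ such that the following holds for all integers $3\le k\le l\le n/A$. Every $k$-uniform $n$-vertex hypergraph with at least $n(n/l)^{k/2-1}$ hyperedges has a signed cover, and hence an even cover, of size at most
\[
A\cdot\frac lk\cdot\log\frac nl .
\]
\end{thm}

This is smaller than the bound of~\cite{SH} by a factor of order $k$. There are hypergraphs of this density whose even covers all have size $\Omega(l/k)$ (Section~\ref{sec:random}), so the remaining gap is $O(\log(n/l))$, uniformly in $k$. We do not close that gap. For fixed $k$ the size has the same order as in~\cite{SH}, and what is gained is that the dependency holds over $\Z$. The proof adapts the polynomial argument of~\cite{BKNPW} and the bucket decomposition of~\cite{GKM,HKM} to a Kikuchi graph on signed vectors.

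Our second result needs a different method, and its proof takes up most of the paper.

\begin{thm}\label{thm:ldc}
Every linear $(3,\delta)$-locally decodable code $\F_2^m\to\F_2^n$ satisfies
\[
m=O\big(\delta^{-1}(n\log n)^{1/3}\big).
\]
In particular, $n=\Omega_\delta(m^3/\log m)$.
\end{thm}

\paragraph{Kikuchi graphs of small degree}
The Kikuchi graph on $\ell$-sets has about $n^\ell$ vertices, and the earlier bounds for codes need its degree to be of order $\ell\log n$. We work with degree $O(\ell)$, as in Feige's conjecture. Too few colors are then visible at any one vertex. We compensate by contracting the edges of some colors, so that the contracted vertices see more of the other colors, and by repeating this operation. Passing to quotients of a linear code is an idea used by Woodruff~\cite{Woodruff}, and relations derived from many hyperedges are central to the work of Kothari and Manohar~\cite{KM} on locally correctable codes. To our knowledge, the amplification argument is new.

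\section{Preliminaries}

\subsection{Notation and definitions}
Logarithms are in base $2$, and $\Ent$ denotes Shannon entropy. The constants in $O$, $\Omega$ and $\Theta$ are absolute. A coloring of hyperedges is \emph{proper} if each color class is a matching. A hypergraph is \emph{linear} if two hyperedges share at most one vertex. As in~\cite{HKMMS}, a \emph{bucket} is a set of hyperedges containing a specified set of vertices, which we call its \emph{center}. The \emph{$M$-core} of a multigraph is its largest subgraph of minimum degree at least $M$. For nonnegative functions $\alpha,\alpha'$ on a finite $\F_2$-vector space $Z$ and $x\in Z$, we define the \emph{overlap}
\[
\omega_x(\alpha,\alpha'):=\sum_{z\in Z}\min\{\alpha(z),\alpha'(z+x)\}.
\]

\subsection{Standard tools}
We use two forms of the edge-isoperimetric inequality for the cube, which also underlies the bound for two queries in~\cite{GKST}.

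\begin{lem}\label{lem:cube}
Let the vertices of a nonempty multigraph of minimum degree at least $M$ be labeled by binary vectors. Suppose that every edge changes some coordinate of the label, and that at each vertex each coordinate is changed by at most $s$ edges. Then there are at least $2^{M/s}$ vertices.
\end{lem}
\begin{proof}
This is clear if $M\le0$. Otherwise, split the vertices according to a nonconstant coordinate. Both parts have minimum degree at least $M-s$, and induction applies.
\end{proof}

\begin{lem}\label{lem:entropy}
Let $\xi$ be a random binary vector with law $\pi$, and let $\bar\xi$ be obtained by deleting a set $I$ of coordinates. Then $\Ent(\xi\mid\bar\xi)\ge\sum_{i\in I}\omega_{e_i}(\pi,\pi)$, where $e_i$ is the $i$th unit vector.
\end{lem}
\begin{proof}
By the chain rule, $\Ent(\xi\mid\bar\xi)\ge\sum_{i\in I}\Ent(\xi_i\mid(\xi_j)_{j\ne i})$. A bit of mean $p$ has entropy at least $2\min\{p,1-p\}$, so the $i$th term is at least $\omega_{e_i}(\pi,\pi)$.
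\end{proof}

\subsection{Codes and colored even covers}
We use the standard normal form for linear codes.

\begin{prop}[see {\cite[Proposition 2.6]{HKMMS}} and \cite{Dvir}]\label{prop:normal}
Consider a linear $(3,\delta)$-LDC $\F_2^m\to\F_2^n$, padded if necessary with $O(n)$ zero coordinates. There are $3$-uniform matchings $H_1,\dots,H_m$ on its coordinates, each of size $\Omega(\delta n)$, such that in every codeword the three bits of any hyperedge of $H_i$ sum to the $i$th message bit.
\end{prop}

Give $H_i$ the color $i$. Summing these identities over an even cover shows that it uses each color an even number of times. There are $\Omega(\delta nm)$ hyperedges, so Theorem~\ref{thm:ldc} follows from the next statement.

\begin{thm}\label{thm:colored}
There is an absolute constant $C$ such that every properly edge-colored $3$-uniform multihypergraph with $n\ge3$ vertices and at least $Cn^{4/3}(\log n)^{1/3}$ hyperedges has an even cover in which some color appears an odd number of times.
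\end{thm}

\section{Short covers for every \texorpdfstring{$k$}{k}}

Let $\cH$ be as in Theorem~\ref{thm:cover}. Let $B$ be a large absolute integer, and put $A:=10B$, $L:=Bl$ and $p:=L/(4n)$. Thus $2k\le L\le n$.

\subsection{The signed Kikuchi graph}
For $1\le t\le k$ let $\tau_t:=\max\{2,\lceil p^{t-k/2}\rceil\}$, so that
\[
p^{t-k/2}\le\tau_t\le2\max\{1,p^{t-k/2}\}.
\]
As long as possible, choose a largest nonempty set $U$ that lies in at least $\tau_{|U|}$ unused hyperedges, and make exactly $\tau_{|U|}$ of them into a bucket with center $U$. Then $|U|<k$, and every $U'\supseteq U$ of size at most $k$ lies in at most $\tau_{|U'|}$ hyperedges of this bucket. At the end at most $n\tau_1\le2np^{1-k/2}\le e(\cH)/2$ hyperedges are unused.

Let $\mathcal V$ be the set of pairs $x=(x^{(1)},x^{(2)})$ of vectors in $\{-1,0,1\}^n$ with exactly $L$ nonzero entries in total. Then $|\mathcal V|\le(4en/L)^L\le(n/l)^L$. We define a multigraph on $\mathcal V$.

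Consider a bucket $\cE$ with center $U$, and put $t=|U|$ and $s=k-t$. Divide $\cE$ as equally as possible into \emph{left} and \emph{right} hyperedges. For $E\in\cE$ let $u_E$ be the indicator vector of $E\setminus U$, placed in the first component if $E$ is left and in the second if $E$ is right. Fix a partition $E\setminus U=E'\cup E''$ with $|E'|=\lceil s/2\rceil$ and $|E''|=\lfloor s/2\rfloor$. For a left $E$ and a right $F$ in $\cE$, join $x$ to $x+u_E-u_F$ whenever
\[
x^{(1)}=-1\text{ on }E',\qquad x^{(1)}=0\text{ on }E'',\qquad x^{(2)}=0\text{ on }F',\qquad x^{(2)}=1\text{ on }F''.
\]
At the other end of this edge the four values are $0,1,-1,0$. So each of the two ends is described by a \emph{pattern} prescribing $s$ nonzero entries and $s$ zero entries.

\begin{claim}\label{claim:matching}
The edges created by $\cE$ contain a matching of size at least $|\cE|\,p^{k/2}|\mathcal V|/(80\cdot16^k)$.
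\end{claim}
\begin{proof}
A uniformly random $x\in\mathcal V$ satisfies a given pattern with probability at least $(p/2)^s(1/4)^s$. There are at least $\tau_t^2/5$ pairs $(E,F)$. Hence $\cE$ creates at least
\[
\tfrac15\tau_t^2(p/8)^{k-t}|\mathcal V|\ge|\cE|\,p^{k/2}|\mathcal V|/(5\cdot8^k)
\]
edges. Next let $h\in\{\lfloor s/2\rfloor,\lceil s/2\rceil\}$, and note that $h+t-k/2\ge(t-1)/2\ge0$. Therefore $\tau_{t+j}\,p^{h-j}\le2$ for $0\le j\le h$. If an $h$-set $\hat E\subseteq E\setminus U$ is specified for each $E\in\cE$, then every set $P$ disjoint from $U$ satisfies
\begin{equation}\label{eq:spread}
\sum_{E\in\cE}p^{|\hat E\setminus P|}\le\sum_{Q\subseteq P,\ |Q|\le h}\tau_{t+|Q|}\,p^{h-|Q|}\le2^{|P|+1}.
\end{equation}

Condition on $x$ satisfying a pattern whose nonzero positions in the two components are $P_1$ and $P_2$. Any $j$ further nonzero entries then appear with probability at most $\big(\frac{L-s}{4(n-s)}\big)^j\le p^j$. Apply \eqref{eq:spread} in both components and for both kinds of end. It shows that the expected number of edges of $\cE$ at $x$ is at most $2\cdot2^{|P_1|+1}\cdot2^{|P_2|+1}\le2^{k+3}$. So an edge of $\cE$ meets on average at most $2^{k+4}$ such edges, itself included. Tur\'an's theorem, applied to the line graph, gives the matching.
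\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}
Keep one such matching for each bucket. We have $e(\cH)p^{k/2}\ge LB^{k/2-1}2^{-k}$ and $k/2-1\ge k/6$, so the number of edges kept is at least
\[
\frac{B^{k/6}}{160\cdot32^k}\,L|\mathcal V|\ge2^{k+2}L|\mathcal V|.
\]
Pass to a subgraph of minimum degree at least $2^{k+2}L$. Fix a vertex $x_0$ in it, and let $N_i$ be the ball of radius $i$ around $x_0$. Put $R:=\lfloor\frac Lk\log(n/l)\rfloor+1$. Since $4R+2\le A\frac lk\log(n/l)$, we may suppose that there is no signed cover of size at most $4R+2$.

Associate with each walk an integer vector $\gamma$ indexed by hyperedges. A step from $x$ to $x+u_E-u_F$ adds $1$ to $\gamma_E$ and $-1$ to $\gamma_F$, and the reverse step does the opposite. The entries of $\gamma$ sum to zero on every bucket. For a closed walk we also have $\sum\gamma_Eu_E=0$, and these two facts give $\sum\gamma_E\one_E=0$. Thus $\gamma=0$ for all closed walks of length at most $2R+1$.

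For $x\in N_R$ let $\gamma(x)$ be the vector of a shortest path from $x_0$ to $x$, and put $g_\cE(x):=\sum_{E\in\cE}\gamma_E(x)u_E$. Then $x=x_0+\sum_\cE g_\cE(x)$. By the previous paragraph, inside $N_R$ the function $g_\cE$ changes only along edges of $\cE$. The next claim is the dimension argument of~\cite{BKNPW}.

\begin{claim}
Every $N\subseteq N_R$ spans at most $2L|N|$ edges.
\end{claim}
\begin{proof}
On $\mathcal V$, the indicator of a point $y$ is the polynomial $\prod_{i:y_i\ne0}x_i(x_i+y_i)/2$, which has degree $2L$. Substitute $x=x_0+\sum g_\cE(x)$ and expand. It follows that $\R^N$ has a basis in which each function is a product of at most $2L$ coordinates of the functions $g_\cE$. Suppose $N$ spans $m_\cE$ edges of $\cE$. They form a matching, so the functions that are constant across each of them form a subspace of codimension $m_\cE$. Every basis function not involving $g_\cE$ lies in this subspace. Hence at least $m_\cE$ basis functions involve $g_\cE$, and so $\sum_\cE m_\cE\le2L|N|$.
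\end{proof}

For $i<R$, all edges at $N_i$ lie inside $N_{i+1}$, which gives $2^{k+2}L|N_i|\le4L|N_{i+1}|$. Therefore $|N_R|\ge2^{kR}>(n/l)^L\ge|\mathcal V|$, a contradiction.\qed

\subsection{The dependence on \texorpdfstring{$k$}{k}}\label{sec:random}
The usual first moment calculation gives the lower bound quoted in the introduction. Choose $m=\lceil n(n/l)^{k/2-1}\rceil$ independent random $k$-sets. By pairing up vertex occurrences, we see that $s$ given sets form an even cover with probability at most $(2ks/n)^{ks/2}$. The expected number of even covers of size $s$ is thus at most
\[
(em/s)^s(2ks/n)^{ks/2}\le\big(4ek\,(2ks/l)^{k/2-1}\big)^s.
\]
For a small absolute $c>0$, this is at most $3^{-s}$ whenever $s\le cl/k$. So for $l\ge2k/c$, with positive probability the sets are distinct and contain no even cover of size at most $cl/k$.

\section{Cleaning tools, the pair graph and mobility}

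We turn to Theorem~\ref{thm:colored}. Throughout, $\eps:=10^{-3}$, $D$ is a large absolute constant, $C$ is large in terms of $D$, and the number of vertices is large in terms of $C$. The last assumption is harmless. A repeated hyperedge already gives the required cover, so hypergraphs of bounded order are handled by enlarging $C$ at the end.

Suppose that all even covers of a hypergraph use each color an even number of times. Then the map sending $\one_E$ to $e_i$, where $i$ is the color of $E$, extends to a linear map over $\F_2$. So there is a \emph{labeling} $\phi$ of the vertices by binary vectors indexed by the colors, with
\begin{equation}\label{eq:label}
\phi(a)+\phi(b)+\phi(c)=e_i\qquad\text{for every hyperedge $\{a,b,c\}$ of color $i$.}
\end{equation}

\subsection{Cleaning}

\begin{lem}\label{lem:clean}
If Theorem~\ref{thm:colored} fails, then there is a linear, properly colored $3$-uniform hypergraph on a large number $n$ of vertices with the following properties.
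\begin{enumerate}
\item It has a labeling satisfying \eqref{eq:label}.
\item Its maximum degree is at most $\rho$, where $\rho^3=\Theta(C^3n\log n)$.
\item Its colors are partitioned into sets $I_*,I_0,I_1,\dots$. Every vertex lies in $\Omega(\rho)$ hyperedges with color in $I_*$, and in $\Omega(2^{-j}\rho)$ hyperedges with color in $I_j$ for each $j\le\log\log n$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a counterexample on $n_0$ vertices. Put $\rho=\lfloor C(n_0\log n_0)^{1/3}\rfloor$ and keep exactly $n_0\rho$ hyperedges. Greedily remove buckets of $40$ hyperedges with a center of size two.

Suppose that at least half of the hyperedges are removed. Form a bipartite graph in which a bucket with center $\{b,c\}$ is joined to $a$ for each of its hyperedges $\{a,b,c\}$. This graph inherits a proper coloring. If the bucket is labeled $\phi(b)+\phi(c)$, then an edge of color $i$ changes the label by $e_i$. Repeatedly delete buckets of degree below $10$ and vertices of degree below $\rho/8$. This removes at most half of the edges. From a surviving vertex there are at least $(\rho/8-8)^4$ walks of length $8$ with distinct colors. The last vertex of such a walk determines its set of colors, and the sequence of colors determines the walk. So $(\rho/8-8)^4\le8!\,n_0$, which is false.

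Thus half of the hyperedges remain, and every pair of vertices lies in fewer than $40$ of them. Greedily choose a linear subhypergraph with at least $n_0\rho/240$ hyperedges. Split each vertex of degree $d$ into $\lceil d/\rho\rceil$ vertices of degree at most $\rho$, all with the same label. There are now at most $4n_0$ vertices. Repeatedly deleting vertices of degree below $\rho/2000$ leaves $\Omega(n_0\rho)$ hyperedges, and hence $n=\Theta(n_0)$ vertices. Finally, put each color independently in $I_*$ with probability $1/2$ and in $I_j$ with probability $2^{-j-2}$. The colors at a vertex are distinct, so the third property follows from Chernoff's bound.
\end{proof}

We fix this hypergraph, with vertex set $V$, and derive a contradiction. Delete the coordinates of unused colors, so that by \eqref{eq:label} the labels span the whole space. Set
\[
\beta:=D/\rho^2,\qquad\ell:=\beta n,\qquad\kappa:=8\log n,\qquad G_{\max}:=(\log n)^{4000}.
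\]
Both $\rho$ and $\ell$ are $n^{1/3+o(1)}$, and $\rho\ge\ell\log n$ because $C$ is large. A \emph{triple} is a hyperedge with an ordering of its vertices. A vertex occupies a given position in at most $2\rho$ triples, and in at most two triples of any one color. Any two entries of a triple determine it. Let $\cT$ be the set of triples with color in $I_0$.

\subsection{The pair graph}
The \emph{pair graph} $\Gamma$ is a multigraph on the two-element subsets of $V$. Any two distinct hyperedges $\{a,b,c\}$ and $\{a',b',c\}$ with colors in $I_0$ create two edges, one between $\{a,a'\}$ and $\{b,b'\}$ and one between $\{a,b'\}$ and $\{a',b\}$. The degrees of the pairs containing a given vertex sum to at most $4\rho^2$.

Label $\{a,a'\}$ by $\phi(a)+\phi(a')$. Every edge changes two coordinates, and at each pair each coordinate is changed by at most four edges. By Lemma~\ref{lem:cube}, every component of the $M$-core has at least $2^{M/4}$ vertices. In particular, the $\kappa$-core is empty.

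Delete the vertices of $\Gamma$ one at a time, always taking one of minimum degree. We say that an edge is \emph{owned} by the end that is deleted first. Every pair owns at most $\kappa$ edges. Moreover, an edge outside the $M$-core is owned by a pair that owns fewer than $M$ edges. Let $M^*$ be the largest positive integer $M$ for which the $M$-core has at least $n\rho^2/M$ edges, and let $M^*=1$ if there is none.

\subsection{Random states and sprinkling}
For a set $J$ of colors, let $Z$ be the space obtained from the label space by deleting the coordinates in $J$. In sums, we write $v$ for the image of $\phi(v)$ in $Z$. Let $X=(X_v)_{v\in V}$ have independent Poisson entries of mean $r$, and let $\nu_r$ be the law of $\xi:=\sum_vX_v\,v\in Z$. Then $\nu_r*\nu_{r'}=\nu_{r+r'}$.

\begin{defn}
A \emph{system} is a law $\pi=\nu_r$ with \emph{rate} $r\in[\beta,4\beta]$ and $J=I_0\cup\dots\cup I_j$ for some $j\ge0$. For $G\ge1$ its \emph{mobility} is
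\[
\mu_\pi(G):=\frac1n\sum_{v\in V}\omega_v\Big(\pi,\frac{\pi}{G\beta}\Big).
\]
The system is \emph{$G$-mobile} if $\mu_\pi(G)\ge G^{-\eps}$.
\end{defn}

The function $\mu_\pi$ is nonincreasing, and $\mu_\pi(G)\le\min\{1,1/(G\beta)\}$. In any system $\pi$ is positive on $Z$, and $a+b+c=0$ for $(a,b,c)\in\cT$. The Poisson identity $\E[X_vf(X)]=r\,\E f(X+\one_v)$ gives
\begin{equation}\label{eq:q}
q_z(v):=\E[X_v\mid\xi=z]=r\,\pi(z+v)/\pi(z).
\end{equation}
The total $|X|=\sum_v X_v$ is Poisson of mean at most $4\ell$, so
\begin{equation}\label{eq:tail}
\E\,e^{|X|-10\ell}\le e^{-\ell}.
\end{equation}

One can think of $X$ as a random vertex of a Kikuchi graph, and of $\xi$ as what remains known about it when the colors in $J$ are contracted. Mobility says that many elements $v$ of $X$ are hard to predict from $\xi$, in that $q_\xi(v)$ is at most about $1/G$. It follows from a lower bound on entropy.

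\begin{lem}\label{lem:mobile}
Let $2\le G\le G_{\max}$. If a system is not $G'$-mobile for any $G'\in[G,G_{\max}]$, then $\Ent(X\mid\xi)=O(\ell\log G)$.
\end{lem}
\begin{proof}
Among laws on the nonnegative integers with mean $q$, the geometric law has the largest entropy. This entropy is
\begin{equation}\label{eq:geom}
\log(1+q)+q\log(1+1/q)\le3q+q\cdot|\{i\ge0:q\le2^{-i}\}|.
\end{equation}
By \eqref{eq:q} and $r\ge\beta$, we have $\sum_v\E\min\{q_\xi(v),2^{-i}\}\le rn\,\mu_\pi(2^i)$. Therefore
\[
\Ent(X\mid\xi)\le\sum_v\Ent(X_v\mid\xi)\le4\ell\Big(3+\sum_{i\ge0}\mu_\pi(2^i)\Big).
\]
The terms with $2^i<G$ sum to $O(\log G)$. Those with $G\le2^i\le G_{\max}$ are at most $2^{-\eps i}$. Those with $G_{\max}<2^i\le n$ are at most $G_{\max}^{-\eps}\le1/\log n$, and the rest sum to at most $2/\ell$.
\end{proof}

The next lemma supplies our lower bounds on overlaps. It is a weighted form of the pruning step in Kikuchi arguments~\cite{AGKM,HKM,HKMMS}. For $x\in Z$, an \emph{$x$-move} is a tuple $(y,P,y',P')$, where $y,y'\in Z$, the sets $P,P'\subseteq V$ have size at most two, and
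\[
y+\sum_{v\in P}v+x=y'+\sum_{v\in P'}v .
\]
A finite family of moves with nonnegative weights is \emph{$(\alpha,\alpha',r)$-spread} if the following two conditions hold for all $z\in Z$ and all $Q\subseteq V$, including $Q=\emptyset$.
\begin{itemize}
\item (Left) The moves with $y=z$ and $P\supseteq Q$ have total weight at most $\alpha(z)r^{|Q|}$.
\item (Right) The moves with $y'=z$ and $P'\supseteq Q$ have total weight at most $\alpha'(z)r^{|Q|}$.
\end{itemize}

\begin{lem}[Sprinkling]\label{lem:sprinkle}
If an $(\alpha,\alpha',r)$-spread family of $x$-moves has total weight $W$, then
\[
\omega_x(\alpha*\nu_r,\ \alpha'*\nu_r)\ge W/32 .
\]
\end{lem}
\begin{proof}
Let $p$ be the law of the Poisson vector of rate $r$. We build a weighted bipartite graph. For each move of weight $w>0$ and each nonnegative integer vector $S$, join the left vertex $(y,S+\one_P)$ to the right vertex $(y',S+\one_{P'})$ by an edge of weight $w\,p(S)$. The total weight is $W$. Since $p(S-\one_P)=p(S)r^{-|P|}\prod_{v\in P}S_v$, a left vertex $(y,S)$ has weighted degree $\alpha(y)p(S)\Lambda(y,S)$, where
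\[
\Lambda(y,S):=\frac1{\alpha(y)}\sum_{\text{moves with first entry }y}w\,r^{-|P|}\prod_{v\in P}S_v .
\]
For a fixed set $P_0$ of size at most two,
\[
r^{-|P|}\,\E\prod_{v\in P}(X+\one_{P_0})_v=\sum_{Q\subseteq P\cap P_0}r^{-|Q|}.
\]
So the left condition gives $\E\Lambda(y,X+\one_{P_0})\le2^{|P_0|}\le4$. By Markov's inequality, the edges with $\Lambda>16$ at their left end have weight at most $W/4$. Delete them, and do the same on the right.

Give a vertex $(y,S)$ the value $y+\sum_vS_v\,v\in Z$. If the left end of an edge has value $z$, its right end has value $z+x$. The surviving edges of this kind therefore have weight at most $16\min\{(\alpha*\nu_r)(z),(\alpha'*\nu_r)(z+x)\}$. The surviving weight is at least $W/2$, and summing over $z$ completes the proof.
\end{proof}

\section{3-LDC lower bound}

The proof has three parts. We first find a system that is $G$-mobile for a moderately large $G$. We then show that mobility produces many vertices $c$ for which $z$ and $z+c$ have comparable probabilities. A hyperedge $\{a,b,c\}$ of a new color through such a vertex acts like a graph edge from $a$ to $b$. Finally, we use these edges to raise the entropy, and with it the mobility, until a constant fraction of the colors at a vertex can be used at once.

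Call $G$ \emph{admissible} if $G^\eps\ge4\max\{D,M^*\}$ and $G\le G_{\max}$.

\subsection{A first mobile system}

\begin{lem}\label{lem:start}
The system with rate $\beta$ and $J=I_0\cup I_1$ is $G$-mobile for some admissible $G$.
\end{lem}
\begin{proof}
In this proof all moves have $y=y'=0$, and $\alpha,\alpha'$ are supported at $0$.

\medskip\noindent\textbf{Case 1: $M^*\le D$.}
Work first with $J=I_0$. For $i\in I_1$, take an $e_i$-move $(0,\{a,a'\},0,\{b,b'\})$ of weight $1$ for each triple $(a,b,c)$ of color $i$ and each $(a',b',c)\in\cT$. There are at most $4n\rho$ of these moves. On either side, at most $8\rho$ contain a given vertex and at most $4$ contain a given pair. As $n\rho\beta^2=o(1)$ and $\rho\beta=o(1)$, they are spread at rate $\beta$ with $\alpha(0)=\alpha'(0)=4/\beta^2$. The number of moves, summed over $i$, is $\Omega(n\rho^2)$. So Lemma~\ref{lem:sprinkle} gives
\[
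\sum_{i\in I_1}\omega_{e_i}(\nu_\beta,\nu_\beta)=\Omega(\beta^2n\rho^2)=\Omega(D\ell).
\]
By Lemma~\ref{lem:entropy}, the system with $J=I_0\cup I_1$ has $\Ent(X\mid\xi)=\Omega(D\ell)$. Since $D$ is large, Lemma~\ref{lem:mobile} shows that it is $G$-mobile for some $G\in[(4D)^{1/\eps},G_{\max}]$.

\medskip\noindent\textbf{Case 2: $M:=M^*>D$.}
Put $G=M^{3/\eps}$. This is admissible because $M\le\kappa$. At least $n\rho^2/(2M)$ edges of the $M$-core lie outside the $2M$-core. By considering their owners, we see that the $M$-core has at least $n\rho^2/(4M^2)$ vertices.

Let $\cK$ be the vertex set of a component of the $M$-core. All pairs in $\cK$ have the same sum in $Z$. Call $v\in V$ \emph{rare} in $\cK$ if it lies in at most $2\sqrt{|\cK|}$ of these pairs. Fewer than $\sqrt{|\cK|}$ vertices are not rare, so at least half of the pairs contain a rare vertex. Also $2/\sqrt{|\cK|}\le2^{1-M/8}\le1/G$, since $M$ is large.

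Fix $v$. For each $\cK$ in which $v$ is rare and all $P,P'\in\cK$ with $v\in P$, take the $v$-move $(0,P\setminus\{v\},0,P')$ with weight $1/|\cK|$. The total weight is at most $4\rho^2$. On the left, a given vertex carries weight at most $1$. On the right, a given pair carries weight at most $1/G$, and so a given vertex carries at most $4\rho^2/G$. The family is therefore spread at rate $\beta$ with $\alpha(0)=4\rho^2$ and $\alpha'(0)=4\rho^2/(G\beta)$. Summed over $v$, the weight is at least $n\rho^2/(8M^2)$. Lemma~\ref{lem:sprinkle} gives $\mu_{\nu_\beta}(G)\ge1/(1024M^2)\ge G^{-\eps}$.
\end{proof}

\subsection{Spreading weight over the hyperedges}
A \emph{$G$-weighting} for a system $\pi$ is a nonnegative function $w$ on $Z\times\cT$ such that
\[
w(y;a,b,c)\le\min\Big\{\pi(y),\frac{\pi(y+a)}{G\beta}\Big\}.
\]
The \emph{load} of $(z,c)\in Z\times V$ is $w^*(z,c):=\sum w(z+a;a,b,c)$, the sum being over the triples of $\cT$ with last entry $c$. The loads add up to the total weight of $w$. We call $(z,c)$ \emph{$g$-heavy} if $w^*(z,c)>\pi(z)/(g\beta)$. If heavy pairs carry much of the weight, the mobility is already polynomially large.

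\begin{lem}\label{lem:heavy}
Let $0<\theta\le1/(4D)$, $1\le g\le G/8\le G_{\max}$ and $\eta\ge1/G_{\max}$. Let $w$ be a $G$-weighting for a system $\pi$ of rate at most $(4-\theta)\beta$. If the $g$-heavy pairs have total load $W\ge\eta n\rho$, then $\pi'=\pi*\nu_{\theta\beta}$ satisfies
\[
\mu_{\pi'}\Big(\frac{2\theta\rho G}{\kappa g}\Big)\ge\frac\eta{128}.
\]
\end{lem}
\begin{proof}
For a heavy pair $(z,c)$ and triples $t_1=(a_1,b_1,c)$ and $t_2=(a_2,b_2,c)$ in $\cT$, give $(z,t_1,t_2)$ the weight
\[
w(z+a_1;t_1)\,w(z+a_2;t_2)/w^*(z,c).
\]
These weights sum to $W$. By heaviness and \eqref{eq:q},
\begin{equation}\label{eq:ratio}
\frac{w(z+a_1;t_1)}{w^*(z,c)}\le\min\Big\{\frac gG,\ g\,q_z(a_1)\Big\},
\qquad
w(z+a_2;t_2)\le\pi(z+a_2)\le\frac{\pi(z)q_z(a_2)}\beta .
\end{equation}
The terms in which $t_1$ and $t_2$ come from the same hyperedge have weight at most $2gW/G\le W/4$. Every other term determines an edge of $\Gamma$ between $\{a_1,a_2\}$ and $\{b_1,b_2\}$.

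We show that this edge is seldom owned by $\{a_1,a_2\}$. For $a\in V$, let $Y_a$ be the sum of $X_{a'}$ over all $a'$ such that $\{a,a'\}$ is not isolated in $\Gamma$. It is Poisson of mean at most $16D$, so $\E[Y_a\one_{Y_a>\log n}]\le\beta$. A pair owns at most $\kappa$ edges. By \eqref{eq:ratio}, the terms whose edge is owned by $\{a_1,a_2\}$ therefore have weight at most
\[
\frac\kappa\beta\sum_a\E\big[\min\{1,g\,q_\xi(a)\}\,Y_a\big]
\le\frac{\kappa n}\beta\,(4g\beta\log n+\beta)=n^{1+o(1)}\le W/4 .
\]

So the terms whose edge is owned by $\{b_1,b_2\}$ have weight at least $W/2$. Turn each of them into the $b_1$-move $(z+a_1,\emptyset,z+a_2,\{b_2\})$, and fix $b_1$. For given $y=z+a_1$, each of the at most $2\rho$ triples $t_1$ contributes at most $w(y;t_1)\le\pi(y)$. For given $y'=z+a_2$, each pair $(t_1,t_2)$ contributes at most $(g/G)\pi(y')$. There are at most $4\rho^2\le1/(\theta\beta)$ such pairs, and at most $\kappa$ with a given $b_2$. Hence the family is spread at rate $\theta\beta$ with
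\[
\alpha=2\rho\,\pi,\qquad\alpha'=\frac{\kappa g}{G\theta\beta}\,\pi .
\]
Apply Lemma~\ref{lem:sprinkle}, sum over $b_1$ and divide by $2\rho n$.
\end{proof}

A mobile system may have only one mobile vertex in each hyperedge. The next proof makes a second vertex mobile, and then obtains a large overlap at the third.

\begin{prop}\label{prop:main}
Let $G$ be admissible, put $\theta=G^{-\eps}$, and let $\pi$ be a $G$-mobile system of rate at most $3\beta$. Then one of the following holds.
\begin{enumerate}
\item[(i)] Raising the rate by at most $2\theta\beta$ gives a system $\pi'$ with $\mu_{\pi'}(\rho G^{1/5}/\kappa)\ge\theta^{17}$.
\item[(ii)] For $\pi'=\pi*\nu_{\theta\beta}$ there is a nonnegative function $s$ on $Z\times V$, of total sum at least $\theta^{17}n\rho$, such that for all $z$ and $c$,
\[
s(z,c)=s(z+c,c)\le\frac{\pi'(z)}{G^{1/4}\beta}
\qquad\text{and}\qquad
\sum_{v\in V}s(z,v)\le40n\rho\,\pi'(z).
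\]
\end{enumerate}
\end{prop}
\begin{proof}
Assume that (i) fails. Since $\theta\le1/(4D)$, any absolute constant can be absorbed into a factor $\theta$. Put
\[
f(y,v):=\min\Big\{1,\frac{\pi(y+v)}{G\beta\,\pi(y)}\Big\},
\qquad\text{so that}\qquad
\sum_{y,v}\pi(y)f(y,v)\ge\theta n.
\]

\medskip\noindent\textbf{Step 1: removing heavy pairs.}
The function $w(y;a,c,b):=\pi(y)f(y,a)$ is a $G$-weighting of total weight $\Omega(\theta n\rho)\ge2\theta^2n\rho$. Its $G^{1/2}$-heavy pairs have total load below $\theta^2n\rho$, since otherwise Lemma~\ref{lem:heavy} gives (i). Set $w(y;a,c,b)$ to zero whenever $(y+a,b)$ is heavy. The resulting weighting $w_1$ has total weight at least $\theta^2n\rho$, and
\begin{equation}\label{eq:light}
w_1^*(z,b)\le\pi(z)/(G^{1/2}\beta)\qquad\text{for all }z,b.
\end{equation}

\medskip\noindent\textbf{Step 2: pairs of hyperedges.}
For $y\in Z$ and triples $t=(a,c,b)$ and $t'=(a',c,b')$ in $\cT$ with the same middle entry, put
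\[
\sigma(y,t,t'):=w_1(y;t)\,w_1(y;t')/\pi(y).
\]
Then $\sigma(y,t,t')\le w_1(y;t)\le\pi(y)$, so each pair $(t,t')$ has weight at most $1$ after summing over $y$. By Cauchy--Schwarz, the sum of $\sigma$ is at least $(\theta^2n\rho)^2/n=\theta^4n\rho^2$.

At most $4n\rho$ pairs $(t,t')$ come from a single hyperedge. Every other pair determines an edge of $\Gamma$ between $\{b,a'\}$ and $\{a,b'\}$, and each edge arises from four pairs. Let $M=\lceil16\theta^{-4}\rceil$, so that $M^*<M\le\theta^{-5}$. The pairs whose edge lies in the $M$-core have weight at most $4n\rho^2/M\le\theta^4n\rho^2/4$.

Call $(t,t')$ \emph{good} if its edge lies outside the $M$-core and is owned by $\{b,a'\}$. Exchanging $t$ and $t'$ preserves $\sigma$ and exchanges the two ends of the edge. So the good pairs have weight at least $\theta^4n\rho^2/4\ge\theta^5n\rho^2$.

Let $\pi(y)T(y,b)$ be the sum of $\sigma(y,t,t')$ over the good pairs in which $t$ has last entry $b$. Let $F(y,b)$ be the sum of $f(y,u)$ over all triples $(u,b,v)\in\cT$ with middle entry $b$. Since $\sigma(y,t,t')\le\pi(y)f(y,a)$, we have $T\le2\rho F$. A second use of Cauchy--Schwarz gives
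\begin{equation}\label{eq:FT}
\sum_{y,b}\pi(y)F(y,b)T(y,b)\ge\frac{(\theta^5n\rho^2)^2}{2\rho n}=\frac{\theta^{10}n\rho^3}2 .
\end{equation}

\medskip\noindent\textbf{Step 3: a second mobile vertex.}
Fix $(u,b,v)\in\cT$. For each $y$ and each good pair $t=(a,c,b)$, $t'=(a',c,b')$, take the tuple
\[
(y,\{a'\},y+a,\{b'\})\qquad\text{with weight }f(y,u)\,\sigma(y,t,t').
\]
This is a $b$-move, because $a+b=c=a'+b'$ in $Z$.

On the left, for given $y$, each pair $(t,t')$ contributes at most $f(y,u)\pi(y)$. There are at most $4\rho^2\le1/(\theta\beta)$ pairs, and by goodness at most $M$ with a given $a'$. On the right, fix $z=y+a$. If $b'$ is also given, then $t$ determines $t'$, so the weight is at most $w_1^*(z,b)$. If $b'$ is not given, the weight is at most $2\rho\,w_1^*(z,b)$. By \eqref{eq:light}, the family is spread at rate $\theta\beta$ with
\[
\alpha(y)=\frac M{\theta\beta}\,f(y,u)\pi(y),\qquad\alpha'(z)=\frac{\pi(z)}{G^{1/2}\theta\beta^2}.
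\]
Let $\pi'=\pi*\nu_{\theta\beta}$, and define
\[
w_2(y;u,b,v):=\frac{\theta\beta}M\min\big\{(\alpha*\nu_{\theta\beta})(y),\ (\alpha'*\nu_{\theta\beta})(y+b)\big\}.
\]
Convolution preserves the inequalities $f(y,u)\pi(y)\le\pi(y)$ and $f(y,u)\pi(y)\le\pi(y+u)/(G\beta)$. Hence
\begin{equation}\label{eq:two}
w_2(y;u,b,v)\le\min\Big\{\pi'(y),\ \frac{\pi'(y+u)}{G^{1/2}\beta},\ \frac{\pi'(y+b)}{G^{1/2}\beta}\Big\}.
\end{equation}
Apply Lemma~\ref{lem:sprinkle} to each $(u,b,v)$ and use \eqref{eq:FT}. The total weight of $w_2$ is at least
\[
\frac{\theta\beta}{32M}\cdot\frac{\theta^{10}n\rho^3}2=\frac{D\theta^{11}}{64M}\,n\rho\ge\theta^{16}n\rho .
\]

\medskip\noindent\textbf{Step 4: the third vertex.}
Let $w_3(y;a,b,c)$ be the average of $w_2(y;a,b,c)$ and $w_2(y;b,a,c)$. By \eqref{eq:two} it is a $G^{1/2}$-weighting for $\pi'$. It is symmetric in $a$ and $b$, and $z+c+a=z+b$, so $w_3^*(z,c)=w_3^*(z+c,c)$. Its $G^{1/4}$-heavy pairs have total load below $\theta^{16}n\rho/4$, since otherwise Lemma~\ref{lem:heavy} again gives (i).

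From now on $X$ and $q_z$ refer to the system $\pi'$. Put $Q(z):=\sum_aq_z(a)=\E[\,|X|\mid\xi=z]$. By \eqref{eq:q},
\[
\sum_cw_3^*(z,c)\le2\rho\sum_a\pi'(z+a)\le\frac{2\rho}\beta\,\pi'(z)Q(z).
\]
Call $z$ \emph{crowded} if $Q(z)>20\ell$. If $z$ is not crowded, the right side is at most $40n\rho\,\pi'(z)$. If it is crowded, then $Q(z)\le2(Q(z)-10\ell)$. So by Jensen's inequality and \eqref{eq:tail}, the crowded points have total load at most $(4\rho/\beta)\,\E\max\{|X|-10\ell,0\}=o(1)$.

Put $s(z,c)=0$ if one of $(z,c)$ and $(z+c,c)$ is heavy, or if one of $z$ and $z+c$ is crowded. Otherwise put $s(z,c)=w_3^*(z,c)$. The sum of $s$ is at least $\theta^{16}n\rho/2-o(1)$, and (ii) holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:colored}}

\begin{claim}\label{claim:amplify}
Some system of rate at most $2\beta$ is $G$-mobile for an admissible $G\ge\log^{20}n$.
\end{claim}
\begin{proof}
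We construct systems $\pi_1,\pi_2,\dots$, where $\pi_j$ has $J\subseteq I_0\cup\dots\cup I_j$ and is $G_j$-mobile for an admissible $G_j$. Lemma~\ref{lem:start} gives $\pi_1$, and we stop once $G_j\ge\log^{20}n$. Round $j$ will give $G_{j+1}\ge G_j^2$ and will raise the rate by at most $2\theta_j\beta$, where $\theta_j=G_j^{-\eps}\le(4D)^{-2^{j-1}}$. So the rate stays below $2\beta$, and there are $O(\log\log\log n)$ rounds. In round $j$, every vertex lies in $\Omega(2^{-j}\rho)\ge\theta_j\rho$ hyperedges with color in $I_{j+1}$.

Suppose that $G=G_j<\log^{20}n$, put $\theta=\theta_j$, and apply Proposition~\ref{prop:main} to $\pi_j$. In case (i) we have $G^{17}\le\rho G^{1/5}/\kappa$, so $\mu_{\pi'}(G^{17})\ge\theta^{17}$. We take $\pi_{j+1}=\pi'$ and $G_{j+1}=G^{17}\le G_{\max}$.

In case (ii), fix $i\in I_{j+1}$. For each $z$ and each triple $(a,b,c)$ of color $i$, take the $e_i$-move $(z,\{a\},z+c,\{b\})$ with weight $s(z,c)$. The hyperedges of color $i$ form a matching. So the properties of $s$ show that this family is $(K\pi',K\pi',\theta\beta)$-spread, where
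\[
K:=\max\Big\{\frac2{G^{1/4}\theta\beta^2},\ 80n\rho\Big\}.
\]
Summed over $i$, the weight is at least $\theta^{18}n\rho^2$. Obtain $\pi_{j+1}$ from $\pi'*\nu_{\theta\beta}$ by enlarging $J$ to $I_0\cup\dots\cup I_{j+1}$. By Lemmas~\ref{lem:sprinkle} and~\ref{lem:entropy}, this system satisfies
\[
\Ent(X\mid\xi)\ge\frac{\theta^{18}n\rho^2}{32K}
=\Omega\big(\theta^{18}\min\{G^{1/4}\theta D\ell,\ \rho\}\big)=\Omega(G^{0.03}\ell).
\]
Here we used $\rho\ge\ell\log n\ge G^{1/20}\ell$. Since $G\ge D$ is large, Lemma~\ref{lem:mobile} shows that $\pi_{j+1}$ is $G_{j+1}$-mobile for some $G_{j+1}\in[G^2,G_{\max}]$.
\end{proof}

Apply Proposition~\ref{prop:main} once more, to the system of Claim~\ref{claim:amplify}. In case (ii) we get $\sum_v\omega_v(\pi',\pi')\ge\theta^{17}G^{1/4}\beta n\rho$. In case (i), the number $G'=\rho G^{1/5}/\kappa$ satisfies $G'\beta\le1$, and so $\sum_v\omega_v(\pi',\pi')\ge G'\beta n\,\mu_{\pi'}(G')$. In both cases
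\[
\sum_{v\in V}\sum_{z\in Z}\min\{\pi'(z),\pi'(z+v)\}\ge\frac{G^{1/6}\beta n\rho}\kappa\ge\frac4\beta .
\]
The last step holds because $G^{1/6}\ge\log^3n$ and $\beta^2n\rho=\Omega(1/(C^3\log n))$.

Let $Y_0\subseteq Z$ be the set of sums of at most $10\ell$ vertices. By \eqref{eq:tail}, the terms above with $z,z+v\in Y_0$ still sum to at least $3/\beta$. Starting from $Y_0$, repeatedly delete a point $z$ for which fewer than $1/\beta$ vertices $v$ have $z+v$ in the current set. Each deletion lowers the sum by at most $2\pi'(z)/\beta$, so a nonempty set $Y$ survives. Put
\[
d(z):=|\{v\in V:z+v\in Y\}|\ge1/\beta\quad\text{for }z\in Y,\qquad d(z):=0\quad\text{for }z\notin Y.
\]

We now use the reserved colors. For $i\in I_*$, take the $e_i$-move $(z,\{a\},z+c,\{b\})$ with weight $1$ for each triple $(a,b,c)$ of color $i$ and each $z$ with $z,z+c\in Y$. On either side, a point $z\in Y$ occurs in at most $2d(z)$ moves, and in at most $2\le2d(z)\beta$ moves together with a given vertex. So the family is $(2d,2d,\beta)$-spread. Summed over $i$, its weight is $\Omega(\rho\sum_zd(z))$.

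Let $\bar d=d/\sum_zd(z)$. By Lemmas~\ref{lem:sprinkle} and~\ref{lem:entropy}, the law $\bar d*\nu_\beta$ has entropy $\Omega(\rho)$. On the other hand, its entropy is at most $\log|Y_0|+\Ent(\nu_\beta)$, which is $O(\ell\log n)$ by \eqref{eq:geom}. Thus $\rho=O(\ell\log n)$, that is, $\rho^3=O(Dn\log n)$. Since $C$ is large in terms of $D$, this contradicts Lemma~\ref{lem:clean}.\qed

\section{Concluding Remarks}
Two questions remain open.
\begin{itemize}
\item \textbf{Even covers.} For $k\le l\le n/A$, the largest possible girth of a $k$-uniform hypergraph with $n(n/l)^{k/2-1}$ hyperedges lies between $\Omega(l/k)$ and $O(\frac lk\log(n/l))$. We do not know whether the logarithm is needed, for instance when $k=4$ and $l=\sqrt n$.
\item \textbf{Locally decodable codes.} Our proof of Theorem~\ref{thm:ldc} uses linearity when it passes to quotients, and it uses $q=3$ in the pair graph. It is natural to ask whether $m=O_{q,\delta}((n\log n)^{1-2/q})$ for every $q\ge3$, and whether this holds for nonlinear codes. The logarithm that remains comes from the entropy of a random set of $\ell$ vertices, so removing it would seem to need a different idea.
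\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{AHL} N.~Alon, S.~Hoory and N.~Linial. The Moore bound for irregular graphs. \emph{Graphs Combin.} 18 (2002).
\bibitem{AGKM} O.~Alrabiah, V.~Guruswami, P.~K.~Kothari and P.~Manohar. A near-cubic lower bound for 3-query locally decodable codes from semirandom CSP refutation. STOC 2023.
\bibitem{BKNPW} A.~S.~Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti and R.~Wang. The hypergraph Moore bound. arXiv:2607.14068.
\bibitem{BHKL} A.~Basu, J.-T.~Hsieh, P.~K.~Kothari and A.~D.~Lin. Improved lower bounds for all odd-query locally decodable codes. arXiv:2411.14361.
\bibitem{BGP} J.~Brakensiek, V.~Guruswami and A.~Putterman. The reach of Abelian covers in hypergraphs. arXiv:2609.36761.
\bibitem{Dvir} Z.~Dvir. Lecture notes on locally decodable codes, 2016.
\bibitem{Feige} U.~Feige. Small linear dependencies for binary vectors of low weight. In \emph{Building Bridges}, Springer, 2008.
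\bibitem{GKST} O.~Goldreich, H.~Karloff, L.~J.~Schulman and L.~Trevisan. Lower bounds for linear locally decodable codes and private information retrieval. \emph{Comput. Complexity} 15 (2006).
\bibitem{GKM} V.~Guruswami, P.~K.~Kothari and P.~Manohar. Algorithms and certificates for Boolean CSP refutation: smoothed is no harder than random. STOC 2022.
\bibitem{HKM} J.-T.~Hsieh, P.~K.~Kothari and S.~Mohanty. A simple and sharper proof of the hypergraph Moore bound. SODA 2023.
\bibitem{HKMMS} J.-T.~Hsieh, P.~K.~Kothari, S.~Mohanty, D.~Munh\'a Correia and B.~Sudakov. Small even covers, locally decodable codes and restricted subgraphs of edge-colored Kikuchi graphs. arXiv:2401.11590.
\bibitem{JM} O.~Janzer and P.~Manohar. A $k^{q/(q-2)}$ lower bound for odd query locally decodable codes from bipartite Kikuchi graphs. arXiv:2411.14276.
\bibitem{KdW} I.~Kerenidis and R.~de Wolf. Exponential lower bound for 2-query locally decodable codes via a quantum argument. \emph{J. Comput. System Sci.} 69 (2004).
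\bibitem{KM} P.~K.~Kothari and P.~Manohar. An exponential lower bound for linear 3-query locally correctable codes. arXiv:2311.00558.
\bibitem{NV} A.~Naor and J.~Verstra\"ete. Parity check matrices and product representations of squares. \emph{Combinatorica} 28 (2008).
\bibitem{SH} A.~Schmidhuber and M.~B.~Hastings. A spectral proof of the hypergraph Moore bound. arXiv:2607.26028.
\bibitem{Woodruff} D.~P.~Woodruff. New lower bounds for general locally decodable codes. ECCC TR07-006.
\end{thebibliography}

\end{document}
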